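\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\La}{\Lambda}

\title{Clairvoyant scheduling on fourteen vertices,\\ and of many walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walks on a graph are \emph{compatible} if they can be delayed so that no two of them ever occupy the same vertex. G\'acs proved that two independent random walks on an astronomically large complete graph are compatible with positive probability. We show that $14$ vertices suffice. We also show that $k$ independent random walks are compatible with positive probability on every complete graph with at least $Ck^6$ vertices. Winkler's conjecture that four vertices suffice for two walks remains open.
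\end{abstract}

\section{Introduction}

\subsection{The model}

Place $k$ tokens on distinct vertices of the complete graph $K_m$, and give each an infinite walk to follow. A \emph{schedule} is an infinite sequence of names of tokens in which every name occurs infinitely often. At each step, the token named makes its next move. The walks are \emph{compatible} if some schedule never puts two tokens on one vertex. The schedule may depend on the entire future of the walks, which is why the scheduler is known as the clairvoyant demon.

\begin{theorem}[Main]\label{thm:two}
If $m\ge14$, then two independent random walks on $K_m$, started at distinct vertices, are compatible with probability at least $0.8$.
\end{theorem}

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ such that for $k\ge3$ and $m\ge Ck^6$, $k$ independent random walks on $K_m$, started at distinct vertices, are compatible with probability at least $0.8$.
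\end{theorem}

The proof rests on three ideas.
\begin{enumerate}
\item Fix one of two walks arbitrarily, and let the other run. The number of vertices on which the first token could be standing drops by at most one per step, and rarely drops at all. So no fixed walk is a serious obstacle on scales below $10^{12}$.
\item Planar duality turns this into a failure probability below $10^{-78}$ for one large square.
\item A renormalization, valid for any number of walks, shows that one such square is enough. Its constants are explicit, and it only ever has to cross one wall at a time.
\end{enumerate}
No computer calculation is needed.

\subsection{Related work}

The problem comes from the paper of Coppersmith, Tetali and Winkler~\cite{CTW}. Two walks on $K_3$ are almost surely incompatible~\cite{W}, and Winkler conjectured that on $K_4$ they are compatible with positive probability; see~\cite{ALLPZ,Gr}. If tokens may also move backwards, four vertices do suffice~\cite{BBS,W}. The directed problem is harder, since blocking at distance $n$ can have probability only polynomially small in $n$~\cite{G00}.

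G\'acs~\cite{G11} proved compatibility of two walks for sufficiently large $m$, building on~\cite{G04}. Basu, Sidoravicius and Sly~\cite{BSS} gave a second proof, building on~\cite{BS}. Neither paper states a value of $m$. G\'acs calls his bound super-astronomical, and singles out its reduction as the most pressing open question. Both papers suggest that more than two walks could be scheduled, without proving it. We know of no earlier explicit bound, and of no earlier proof for $k\ge3$.

Our renormalization borrows from both proofs. Walls, holes, clean points and the scale-up operation go back to~\cite{G04,G11}, as does the principle that repeated attempts at a hole pay for the uncertainty in the position of a wall. Measuring a wall by the tail of its conditional crossing probability is the approach of~\cite{BS,BSS}. Dual paths are a standard tool in oriented percolation~\cite{D}. The only outside result we use is Finner's inequality, stated in the proof of Lemma~\ref{lem:slab}.

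\subsection{A percolation}

We use the standard reformulation, attributed in~\cite{BSS} to Alon. Let the \emph{letters} $Z_a(i)$, for $1\le a\le k$ and $i\in\Z$, be independent and uniform on $m$ \emph{colors}. A site $u\in\Z^k$ is \emph{open} if $Z_1(u_1),\dots,Z_k(u_k)$ are distinct, and \emph{closed} otherwise. A \emph{path} is a sequence of open sites in which each step increases one coordinate by $1$. We write $u\leadsto v$ if a path leads from $u$ to $v$.

Deleting immediate repetitions turns the $Z_a$ into independent random walks on $K_m$. Almost surely, every coordinate of every infinite path tends to infinity, since otherwise some $Z_a$ would eventually avoid a color. So an infinite path from the origin gives a schedule. Such a path forces the starting colors to be distinct, and all distinct starting colors are equivalent by symmetry. It is therefore enough to find such a path with probability at least $0.8$.

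\section{Outline of the proof}

\subsection{Renormalization}

Distances are measured in the maximum norm $|\cdot|$, and $\one=(1,\dots,1)$. For $0<\kappa<1$ and $d\in\mathbb R^k$ put
\[
\mu_\kappa(d)=\min_a d_a-\kappa\max_a d_a .
\]
This says how far inside a cone around the diagonal the vector $d$ lies. The function $\mu_\kappa$ is superadditive and positively homogeneous, and
\[
\mu_\kappa(d+t\one)=\mu_\kappa(d)+(1-\kappa)t,\qquad |\mu_\kappa(d)-\mu_\kappa(d')|\le2|d-d'|.
\]
If $\mu_\kappa(d)\ge0$, then every coordinate of $d$ is at least $\mu_\kappa(d)$. The \emph{letters of a box} $I_1\times\dots\times I_k$ are the $Z_a(i)$ with $i\in I_a$.

\begin{definition}[Frame]
A \emph{frame} consists of integers $w\ge1$ and $r\ge200w$, a number $\kappa\in(0,1)$, and translation-invariant families of events $F(u)$, $B(u)$ for $u\in\Z^k$. These events are determined by the letters of $u+[0,w]^k$ and of $u-[0,w]^k$ respectively, and each implies that $u$ is open. A site $u$ is \emph{clean} if both hold.

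The \emph{grid} is $r\Z^k$. For a grid point $z$ let $Q(z)=z+(-r,r]^k$. We call $z$ \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G1)] If $u,v\in Q(z)$ satisfy $F(u)$, $B(v)$ and $\mu_\kappa(v-u)\ge w$, then $u\leadsto v$.
\item[(G2)] Every $x\in\mathbb R^k$ with $|x-z|\le3r/4$ is within distance $w$ of a clean site.
\end{enumerate}
Whether $z$ is good is determined by the letters of $Q(z)$.
\end{definition}

Informally, $F(u)$ says that one can get away from $u$ forwards, and $B(u)$ says the same backwards.

We will often distinguish one sequence $Y=Z_a$. The $a$th coordinate is then called the \emph{height}, $\P_Y$ is conditional probability given $Y$, and $\pt xy$ is the site of height $y$ whose other coordinates all equal $x$.

\begin{definition}[Holes]
For heights $y<y'$, the \emph{hole} $H(x;y,y')$ is the event that $\pt{x+1}y\leadsto\pt{x'}{y'}$ for some $x'$ with $x<x'\le x+y'-y$. The least such $x'$ is its \emph{exit}. Put $q(y,y')=\P_Y(H(x;y,y'))$ and $q(y,y)=1$. This depends only on the letters of $Y$ in $[y,y']$.
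\end{definition}

\begin{lemma}[Main]\label{lem:main}
There is an absolute integer constant $c$ with the following property. Let $\eps=10^{-78}$ if $k=2$, and $\eps=e^{-ck^4}$ if $k\ge3$. Suppose that $(k-1)(k-2)/m\le1/40$, and that some frame with $r=200w$ and $\kappa=0.45$ satisfies the following, almost surely for each choice of the distinguished sequence.
\begin{enumerate}
\item[\rm(a)] A grid point is bad with (unconditional) probability at most $\eps$.
\item[\rm(b)] $\P_Y(F(u))\ge0.81$ and $\P_Y(B(u))\ge0.81$ for all $u$.
\item[\rm(c)] $q(ir,i'r)\ge2^{i-i'}$ for all $i<i'$.
\end{enumerate}
Then an infinite path starts at the origin with probability at least $0.8$.
\end{lemma}

\subsection{Application to our case}

Theorems~\ref{thm:two} and~\ref{thm:many} follow from the Main Lemma and the next two statements.

\begin{lemma}\label{lem:two}
The hypotheses of Lemma~\ref{lem:main} hold for $k=2$ and $m\ge14$.
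\end{lemma}

\begin{lemma}\label{lem:many}
They hold for $k\ge3$ and $m\ge5\cdot10^6ck^6$.
\end{lemma}

\subsection{The rest of the paper}

Section~\ref{sec:scale} builds a sequence of frames from the given one. Section~\ref{sec:bounds} bounds the probabilities on each level by those on the level below, and Section~\ref{sec:params} closes the induction. These three sections assume the hypotheses of the Main Lemma. Sections~\ref{sec:two} and~\ref{sec:many} prove Lemmas~\ref{lem:two} and~\ref{lem:many}.

\section{The scaled-up structure}\label{sec:scale}

\subsection{The construction}

Integers $N_0\ge10^5$ and $s\ge3$ will be fixed in Section~\ref{sec:params}. The given frame has level $0$. On level $n$ put
\[
N_n=2^nN_0,\qquad \La_n=6\cdot10^4\cdot4^nN_0,\qquad \gamma_n=2^{-n}/10,\qquad \eta_n=1/(300\La_n).
\]
We omit the index $n$, and mark objects of level $n+1$ with a star. Let
\[
\rho=5Nr,\qquad D=13\rho,\qquad w^*=30\rho,\qquad r^*=R=\La r,\qquad \kappa^*=\kappa+\gamma .
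\]
On every level, $\gamma r=20w$ and $0.55\le\kappa^*<0.65$. We write $\mu$ for $\mu_{\kappa^*}$.

\begin{definition}[Cleanness]
The event $F^*(u)$ holds if, for both $i=1$ and $i=2$, there is a site $u_i$ within distance $w$ of $u+iD\one$ with $u\leadsto u_i$ and $F(u_i)$. Likewise $B^*(v)$ holds if for both $i$ there is $v_i$ within distance $w$ of $v-iD\one$ with $v_i\leadsto v$ and $B(v_i)$.
\end{definition}

Since $2D+2w\le w^*$, this defines a frame. The next two definitions concern the distinguished sequence $Y$ alone.

\begin{definition}[Strips and gates]
\emph{Strip} $j$ is the interval of heights $(jr-r,jr+r]$. It may have a \emph{gate} $y(j)$. On level $0$, every strip has the gate $y(j)=jr$. Strip $j$ is \emph{sound} if it has a gate and $\P_Y(z\text{ is bad})\le\eta$ for the grid points $z$ of height $jr$.

For strip $J$ of level $n+1$, consider $j=J\La$ and then $j=J\La+\La/4$. Take the first of these for which all strips $j'$ with $|j'-j|\le\La/10$ are sound, and set $y^*(J)=y(j)$. If neither qualifies, $J$ has no gate.
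\end{definition}

By induction, $0\le y(j)-jr\le r/3$, and the gate and the soundness of a strip are determined by the letters of $Y$ in it. Thus strips whose indices differ by at least $2$ are independent.

\begin{definition}[Walls]
A \emph{wall} is an interval $[i,i']$ of indices such that $i,i'$ are unsound, $i-1,i'+1$ are sound, and no three consecutive strips in it are sound. Its \emph{width} and \emph{weight} are
\[
\ell=i'-i+2,\qquad \omega=\frac{\ell}{q(y(i-1),y(i'+1))}.
\]
Being a wall, and the weight, are determined by $Y$ on the \emph{support} $((i-2)r,(i'+2)r]$.
\end{definition}

Let $p$ be the probability that a grid point is bad, and $b$ the probability that a strip is unsound. With sums over all walls of the form $[0,i']$, let
\[
\Phi=\E\sum\omega^s,\qquad \Psi=\E\sum_{\omega>64}\omega^s .
\]
For $b,\Phi,\Psi$ we take the maximum over the choice of $Y$. Widths $2$ and $3$ exclude each other, and a wider wall begins and ends with independent unsound strips. Since $\omega\ge\ell$, this gives
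\begin{equation}\label{eq:Phi}
\Phi\le\Psi+64^s(b+64b^2).
\end{equation}

\subsection{Combinatorial properties}

\begin{lemma}[Chaining]\label{lem:chain}
Let $x,x'\in\mathbb R^k$ satisfy $\mu(x'-x)\ge5w$. There is a deterministic set of at most $2|x'-x|/r+1$ grid points, all within $r/2$ of the segment $[x,x']$, such that if they are good then:
\begin{enumerate}
\item[\rm(a)] each of $x,x'$ is within distance $w$ of a clean site;
\item[\rm(b)] $u\leadsto v$ whenever $|u-x|\le w$, $|v-x'|\le w$, and $F(u)$, $B(v)$ hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the segment into $\lceil2|x'-x|/r\rceil$ equal pieces, and take a grid point nearest to the midpoint of each. By (G2), every endpoint of a piece is within $w$ of a clean site. The displacement $d$ of a piece has $\mu_\kappa(d)\ge5w$. This is clear if there is one piece; otherwise $\mu_\kappa(d)=\mu(d)+\gamma|d|\ge\gamma r/4=5w$. Moving both ends by at most $w$ leaves $\mu_\kappa\ge w$. So (G1) joins $u$ to $v$ through the intermediate clean sites.
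\end{proof}

A \emph{passage} at a grid point $z$ is a pair of sites $e\leadsto e'$ with $B(e)$ and $F(e')$, both within distance $\rho-r$ of $z$, where $e$ is at least $2.6r$ lower than $z$ and $e'$ is at least $2.6r$ higher.

\begin{lemma}[Approximation]\label{lem:approx}
Let $z^*$ be a grid point of level $n+1$. Suppose that for some distinguished sequence and some $j$:
\begin{enumerate}
\item[\rm(i)] every bad $z$ with $|z-z^*|<1.5R$ has height within $2r$ of $jr$;
\item[\rm(ii)] there is a passage at every grid point $z$ of height $jr$ with $|z-z^*|\le R$.
\end{enumerate}
Then $z^*$ is good.
\end{lemma}

\begin{proof}
All segments below stay within $R$ of $z^*$. Call such a segment \emph{free} if its height is always more than $2.5r$ away from $jr$. By (i), the grid points that Lemma~\ref{lem:chain} uses for a free segment are good.

For (G2), let $|x-z^*|\le3R/4$. Change the height of $x$ by at most $2D+3r$, to make it at least $2D+3r$ away from $jr$. The new point is within $w$ of a clean site $u$. The segments from $u$ to $u\pm2D\one$ are free, so $F^*(u)$ and $B^*(u)$ hold. Also $|u-x|\le2D+3r+w\le w^*$.

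For (G1), suppose $F^*(u)$, $B^*(v)$ and $\mu(v-u)\ge30\rho$. One of $u_1,u_2$, call it $u'$, has height at least $D/2-w\ge6\rho$ away from $jr$. Choose $v'\in\{v_1,v_2\}$ in the same way. It remains to show $u'\leadsto v'$. The vector $d=v'-u'-12\rho\one$ satisfies
\[
\mu(d)\ge30\rho-0.45(4D+12\rho)-4w\ge0 .
\]
If $u',v'$ lie on the same side of height $jr$, their segment is free, and we are done.

Otherwise some $x=u'+6\rho\one+td$ with $0\le t\le1$ has height $jr$. Both $\mu(x-u')$ and $\mu(v'-x)$ are at least $0.35\cdot6\rho=2.1\rho$. Let $e,e'$ be a passage at a grid point nearest to $x$. Both sites are within $\rho$ of $x$, so $\mu(e-u')$ and $\mu(v'-e')$ are at least $0.1\rho\ge5w$. The segments $[u',e]$ and $[e',v']$ are free. Hence $u'\leadsto e\leadsto e'\leadsto v'$.
\end{proof}

\section{Probability bounds}\label{sec:bounds}

\subsection{Holes}

\begin{lemma}\label{lem:gate}
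On every level, if the height of $u$ is a gate, then $\P_Y(F(u))\ge0.8$ and $\P_Y(B(u))\ge0.8$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to the segments from $u$ to $u+D\one$ and to $u+2D\one$. We find at most $400N$ grid points such that
\begin{equation}\label{eq:F}
\text{if $F(u)$ holds and these points are good, then $F^*(u)$ holds.}
\end{equation}
If $u$ is at a gate of level $n+1$, then it is at a gate of level $n$. The strips of these grid points are sound, because $2D+r<R/10$. So the conditional probability drops by at most $400N\eta$ in this step, and $\sum_n400N_n\eta_n<10^{-4}$. The same argument applies to $B$.
\end{proof}

The \emph{seam} between $x$ and $x+1$ is \emph{clear} if no letter of an undistinguished sequence at $x$ equals a letter of a different undistinguished sequence at $x+1$. Then $\pt xy\leadsto\pt{x+1}y$ whenever both sites are open. Given the letters on either side, a seam is clear with probability at least $1-(k-1)(k-2)/m\ge39/40$.

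A \emph{bridge} is an interval $[y(j),y(j')]$ with $0<j'-j\le7\La$ such that the strips $j,\dots,j'$ are all sound.

\begin{lemma}\label{lem:bridge}
Let $[y_1,y_2]$ be a bridge, and $h=y_2-y_1$.
\begin{enumerate}
\item[\rm(a)] Let $0.8h\le l\le h$. Condition on $Y$ and on all other letters at positions outside $(x,x+l]$. With probability at least $1/2$, we have $\pt{x+1}{y_1}\leadsto\pt{x+l}{y_2}$ and the seams at both ends of $(x,x+l]$ are clear.
\item[\rm(b)] If $y_0\le y_1$ and $y_2\le y_3$, then $q(y_0,y_3)\ge q(y_0,y_1)\,q(y_2,y_3)/2$.
\item[\rm(c)] If $h'=y_3-y_2>0$ and $\nu=\lfloor h/(5h')\rfloor+1$, then
\[
\frac1{q(y_1,y_3)}\le4+\frac2{\nu\,q(y_2,y_3)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $h\ge2r/3$, the displacement has $\mu\ge0.15h-1\ge5w$. Lemma~\ref{lem:chain} uses at most $15\La$ grid points, all in sound strips. By Lemma~\ref{lem:gate}, the path is missing with $\P_Y$-probability at most $0.4+15\La\eta=0.45$. Given $Y$, it is independent of the other letters conditioned on. The two seams cost at most $0.05$.

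(b) The event that $H(0;y_0,y_1)$ has exit $x$ involves only positions up to $x$. The hole $H(x+h;y_2,y_3)$ involves only positions beyond $x+h$. Join them by (a) with $l=h$, and sum over $x$.

(c) Write $q=q(y_2,y_3)$. For $0\le i<\nu$, let $A_i$ be the intersection of $H(h-ih';y_2,y_3)$ with the event in (a) for $x=0$ and $l=h-ih'$. Each $A_i$ implies $H(0;y_1,y_3)$, and $\sigma=\sum_i\P_Y(A_i)\ge\nu q/2$. The $\nu$ holes use disjoint positions, so $\P_Y(A_i\cap A_{i'})\le q^2$ for $i\ne i'$. By Cauchy--Schwarz, $\P_Y(\bigcup A_i)\ge\sigma^2/(\sigma+\nu^2q^2)$, which gives the claim.
\end{proof}

\subsection{Bad points}

\begin{lemma}\label{lem:slab}
Consider a cubic array of at most $\nu^k$ grid points. Suppose each $z$ in it is declared bad by an event of probability at most $p$ that is determined by the letters of $Q(z)$. Call the bad points \emph{confined} if, for some $a$ and some $z^0$ in the array, they all satisfy $|z_a-z^0_a|\le2r$. They fail to be confined with probability at most
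\[
S(\nu,p)=\begin{cases}\nu^4p^2/2&\text{if }k=2,\\ \nu^{k(k+1)}p^{1+1/k}&\text{if }k\ge3.\end{cases}
\]
\end{lemma}

\begin{proof}
If they are not confined, there are bad points $z^0,z^1,\dots,z^k$ with $|z^a_a-z^0_a|\ge3r$ for each $a$. For $k=2$, some two of them differ by at least $2r$ in both coordinates: if neither $z^0,z^1$ nor $z^0,z^2$ do, then $z^1,z^2$ do. Such a pair is bad with probability at most $p^2$.

In general, each letter belongs to at most $k$ of the $k+1$ cubes $Q(z^a)$. Finner's inequality~\cite{F} says that if events $E_i$ are determined by sets of independent variables, and each variable belongs to at most $k$ of the sets, then $\P(\bigcap E_i)\le\prod\P(E_i)^{1/k}$. Sum over the choices of $z^0,\dots,z^k$.
\end{proof}

\begin{lemma}\label{lem:p}
We have
\begin{align*}
p^*&\le S(3\La,p)+k\bigl[(3\La b)^2+3\La\Psi/64^s+(3\La)^ke^{-N/256}\bigr],\\
b^*&\le300\La^*p^*+(\La b)^2 .
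\end{align*}
\end{lemma}

\begin{proof}
The second bound follows from Markov's inequality and the independence of the two candidates for a gate.

For the first, consider the grid points and strips at distance less than $1.5R$ from $z^*$. Condition (i) of Lemma~\ref{lem:approx} can be met except with probability $S(3\La,p)$. Call $Y$ \emph{tame} if any two unsound strips in this range are adjacent, and every wall starting in it has weight at most $64$. Tameness fails with probability at most $(3\La b)^2+3\La\Psi/64^s$. It remains to show that for tame $Y$, a given $z$ with $|z-z^*|\le R$ lacks a passage with $\P_Y$-probability at most $e^{-N/256}$.

Let $z$ have height $jr$. There are sound strips $i\le j-3$ and $i'\ge j+3$ with $i'-i\le8$ such that $[y(i),y(i')]$ is either a bridge, or the interval between the gates of one wall together with at most two bridges. That wall has $q\ge2/64$. By Lemma~\ref{lem:bridge}(b), $q(y(i),y(i'))\ge1/128$.

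An \emph{attempt} at $x$ succeeds if $H(x;y(i),y(i'))$ occurs, say with exit $x'$, the seams on both sides of $(x,x']$ are clear, and $B(\pt x{y(i)})$ and $F(\pt{x'+1}{y(i')})$ hold. Conditioning on the letters in $(x,x']$ shows that this has probability at least $(0.8-1/40)^2/128>1/256$. An attempt uses at most $9r$ consecutive positions of each undistinguished sequence. After shifting these sequences so that $z=\pt0{jr}$, we can fit $N$ independent attempts into the positions $[-4.5Nr,4.5Nr]$. Any success gives a passage.
\end{proof}

\subsection{Walls}

\begin{lemma}\label{lem:Psi}
If $\xi=6\cdot2^s(\La\Phi+b^*)\le2^{-s-1}$, then
\[
\Psi^*\le18\La(2200/\La)^s\,\Psi+216\cdot128^s(\La\Phi+b^*)^2 .
\]
\end{lemma}

\begin{proof}
Let $[0,I]$ be a wall of level $n+1$, with gates $y^-=y^*(-1)$ and $y^+=y^*(I+1)$. Write $\ell^*=I+2$ and $q^*=q(y^-,y^+)$, so that its weight is $\omega^*=\ell^*/q^*$.

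\emph{1. Decomposition.} The strips of level $n$ near $y^-$ and $y^+$ are sound. Group the unsound ones between them, putting two in the same group whenever their indices differ by at most $3$. The groups are walls of level $n$ with disjoint supports. Add a maximal family of unsound strips $J\in[0,I]$ of level $n+1$ that are disjoint from each other and from these supports; the support of such a strip is the strip itself. Call all these walls and strips \emph{objects}, and let $\nu\ge1$ be their number. A strip is given width and weight $1$. Denote the widths and weights of the objects by $\ell_i$ and $\omega_i$.

Every point of $[y^-,y^+]$ is within $1.5R$ of the center of an unsound strip $J\in[0,I]$. By maximality it is within $2.5R$ of a support. So the gaps between consecutive supports are at most $5R$. Each support has length at most $2R\ell_i$, and hence
\[
\ell^*\le\tfrac13+5\nu+2\sum\ell_i\le8\nu\prod\ell_i .
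\]
Cut $[y^-,y^+]$ at the two gates of each wall object, and at $y(J\La)$ for each strip object $J$. Apart from the walls, this leaves $\nu+1$ intervals, all of them bridges. Lemma~\ref{lem:bridge}(b) gives
\begin{equation}\label{eq:omega}
\omega^*\le16\nu\,2^\nu\prod\omega_i .
\end{equation}
Given the preceding objects, the next has at most $6\La$ possible starting places if it is a wall, and at most $6$ if it is a strip. If the last support ends at $e$, then $e-R/3\le(I+1)R\le e+2.5R$. So a list of objects arises from at most three values of $I$.

\emph{2. Several objects.} Objects with disjoint supports are independent. By~\eqref{eq:omega}, the lists with $\nu\ge2$ contribute to $\Psi^*$ at most
\[
3\sum_{\nu\ge2}(16\nu)^s\xi^\nu\le6\cdot32^s\xi^2=216\cdot128^s(\La\Phi+b^*)^2 ,
\]
where we used $\nu/2\le2^{\nu-2}$.

\emph{3. One object.} Both strips $0$ and $I$ meet its support. If it is a strip, then $\ell^*\le4$ and $q^*\ge1/4$, so it contributes nothing to $\Psi^*$.

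Suppose it is a wall of width $\ell$ and weight $\omega=\ell/q$. Then $\ell^*\le4+2\ell/\La$. The bridge below it has length at least $R/11$, while its own gates are at most $7\ell r/6$ apart. Lemma~\ref{lem:bridge}(b),(c) gives $1/q^*\le8+4/(\nu'q)$ with $\nu'\ge\max(1,\La/(65\ell))$. Therefore
\[
\omega^*\le32+1100\,\omega/\La .
\]
If $\omega^*>64$, it follows that $\omega>64$ and $\omega^*\le2200\,\omega/\La$. This case contributes at most $3\cdot6\La(2200/\La)^s\Psi$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main} (Main)}\label{sec:params}

For $k=2$ take $N_0=10^5$, $A=5$, $s=3$. For $k\ge3$ take $N_0=1000ck^4$ and $A=s=k^2(k+1)$. Put $\eps_n=4^{-An}\eps$. We need, for all $n$,
\begin{gather}
S(3\La_n,\eps_n)\le\eps_{n+1}/4,\qquad k(3\La_n)^ke^{-N_n/256}\le\eps_{n+1}/4,\label{eq:P1}\\
36\La_n(2200/\La_n)^s\le4^{-A-1},\label{eq:P2}\\
10^{11}k\,8192^s\,16^A\La_n^5\,\eps_n\le1.\label{eq:P3}
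\end{gather}
In each inequality the ratio of the left side to the right is nonincreasing in $n$, so it suffices to take $n=0$. For $k=2$ we have $\La_0=6\cdot10^9$ and $\eps_1/4>10^{-82}$. The four left sides are less than $10^{-115}$, $10^{-148}$, $2\cdot10^{-8}$ and $0.9$. For $k\ge3$, take logarithms and use $A=O(k^3)$ and $\log\La_0=O(\log c+\log k)$. All four inequalities hold once $c$ exceeds an absolute constant.

We prove by induction that
\begin{equation}\label{eq:ind}
p_n\le\eps_n,\qquad b_n\le600\La_n\eps_n,\qquad \Psi_n\le\overline\Psi_n:=\frac{64^s\eps_{n+1}}{12k\La_n}.
\end{equation}

On level $0$, the first two bounds follow from hypothesis (a) and Markov's inequality. By hypothesis (c), a wall of width $\ell$ has $\omega\le\ell2^\ell\le4^\ell$, and $\omega>64$ requires $\ell\ge5$. Such a wall contains $\lceil\ell/4\rceil$ unsound strips, beginning with its first, whose successive indices differ by $2$, $3$ or $4$. So it occurs with probability at most $(3b_0)^{\lceil\ell/4\rceil}$. By~\eqref{eq:P3},
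\[
\Psi_0\le4\sum_{\nu\ge2}(3\cdot256^sb_0)^\nu\le8(3\cdot256^sb_0)^2\le\overline\Psi_0 .
\]

Assume~\eqref{eq:ind} on level $n$. Each of the four terms bounding $p^*$ in Lemma~\ref{lem:p} is at most $\eps_{n+1}/4$, by~\eqref{eq:P1}, \eqref{eq:P3} and the definition of $\overline\Psi_n$. Next, \eqref{eq:P3} gives $(\La b)^2\le300\La^*\eps_{n+1}$, and so the bound on $b^*$. By~\eqref{eq:Phi},
\[
\La\Phi+b^*\le1201\cdot64^s\La^2\eps_n ,
\]
so Lemma~\ref{lem:Psi} applies. Its first term is at most $\overline\Psi_{n+1}/2$ by~\eqref{eq:P2}. Its second is at most $\overline\Psi_{n+1}/2$ by~\eqref{eq:P3}, since $96\cdot216\cdot1201^2<10^{11}$. This proves~\eqref{eq:ind}.

In particular $p_n\le\eta_n$. By~\eqref{eq:F}, the events $F_n(0)$ hold on all levels simultaneously with probability at least $0.81-\sum_n400N_np_n>0.8$. Then arbitrarily long paths start at the origin, and by K\"onig's lemma so does an infinite one. \qed

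\section{The base case for two walks}\label{sec:two}

Let $k=2$ and $m\ge14$. Column $i$ has color $X(i)=Z_1(i)$, and row $j$ has color $Y(j)=Z_2(j)$.

\subsection{Counting colors}

Fix any $Y$ in which every color occurs in arbitrarily high rows. For a set $S$ of rows and a color $a$, let $T_aS$ consist of the rows $y$ such that, for some $y_0\in S$ with $y_0\le y$, none of the rows $y_0,\dots,y$ has color $a$. These are the rows reached in a column of color $a$ from the rows $S$ of the previous column.

The \emph{front of depth} $L$ is the following sequence of finite sets $R_i$, with \emph{records} $M_i$ and \emph{floors} $\varphi_i=\max(1,M_i-L)$. Start with $R_0=\emptyset$ and $M_0=0$. If $R_i$ contains a row $\ge\varphi_i$, let $R_{i+1}=T_{X(i+1)}R_i$. Otherwise \emph{restart}, with $R_{i+1}=T_{X(i+1)}\{\varphi_i\}$. Let $M_{i+1}=\max(\{M_i\}\cup R_{i+1})$.

\begin{lemma}\label{lem:front}
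Let $\delta=1.25\cdot10^{-13}$ and $0<\tau\le1/200$. For every such $Y$ and all $L,n,h$:
\begin{enumerate}
\item[\rm(a)] $\P_Y(M_n\le h)\le e^{\tau h}\bigl(1-5.35\tau+\delta e^{\tau(L+1)}\bigr)^n$;
\item[\rm(b)] some path from $(1,1)$ reaches column $n$ with probability at least $\frac{13}{14}(0.9-\delta n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. One step.} Let $t\ge\varphi_i$, and suppose that $S=R_i\cap[t,\infty)$ is nonempty. Let $S'=R_{i+1}\cap[t,\infty)$, $x=X(i)$ and $a=X(i+1)$. No row of $S$ has color $x$, and every maximal run of consecutive rows of $S$ is followed by a row of color $x$. Let $j$ and $j'$ be the numbers of colors in $S$ and $S'$. Call $S$ \emph{flagged} if the first color other than $x$ above its top row does not occur in $S$.

Every color of $S$ except $a$ occurs in $S'$. There are three cases.
\begin{itemize}
\item If $a=x$, nothing changes.
\item If $a$ is neither $x$ nor the color of the top row, the top run grows and acquires color $x$. So $j'\ge j$, and $j'\ge j+1$ if $a$ does not occur in $S$. If $S$ is flagged, then $j'\ge j+1$ always: either $a$ is the absent color that comes next, or the run acquires that color as well.
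\item If $a$ is the color of the top row, then $j'\ge j-1$. If $j'=j-1\ge1$, then $S'$ is flagged. Indeed, $x$ does not occur in $S'$, so the highest row $y$ of $S$ whose color is not $a$ does not end a run. Thus $y$ is the top of $S'$, and above it come rows of color $a$ and then a row of color $x$.
\end{itemize}

\emph{2. Weights.} Put $f_0=1$, and define $f_j=f_{j-1}/c_j$ and $g_j=d_jf_{j-1}$ by the table
\[
\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
c_j&11&11&11&11&10.8&10.4&10&9.4&8.5&6.8&5.1&12.6\\
d_j&.1&.1&.11&.12&.13&.15&.18&.21&.26&.34&.48&.625
\end{array}
\]
Put $d_{13}=g_{13}=0$. One checks column by column that $f_{j-1}\ge g_j\ge f_j$, and
\[
c_j+12d_{j+1}\le12.6,\qquad 1+(13-j)d_{j+1}/c_j\le(13.6-j)d_j .
\]
Also $f_{12}/14<\delta$ and $\sum_jg_j<0.111$. Let $G(\emptyset)=1$. For $1\le j\le12$, let $G(S)=f_j$ if $S$ is flagged and $G(S)=g_j$ otherwise. For $j\ge13$ let $G(S)=0$.

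By Part 1, for $1\le j\le12$ the conditional expectation of $G(S')$ is at most
\[
\frac{f_{j-1}+f_j+(m-2)g_{j+1}}m\qquad\text{or}\qquad\frac{f_{j-1}+jg_j+(m-1-j)g_{j+1}}m ,
\]
according as $S$ is flagged or not. Both expressions decrease in $m$. At $m=14$, the two inequalities above bound them by $(13.6/14)G(S)$. For $j\ge13$ the expectation is at most $f_{12}/14$. So for every nonempty $S$,
\begin{equation}\label{eq:G}
\E\,G(S')\le\tfrac{13.6}{14}G(S)+\delta\le(1-5.35\tau)G(S)+\delta .
\end{equation}
This proves (b). The site $(1,1)$ is open with probability at least $13/14$, and then $G(R_1)\le0.1$. If we suppress restarts and keep $t=1$, the expectation of $G$ grows by at most $\delta$ per step.

\emph{3. Speed.} Define
\[
V_i=(e^\tau-1)\sum_{t\ge\varphi_i}e^{-\tau t}\,G(R_i\cap[t,\infty)).
\]
Then $V_0=1$ and $V_i\ge e^{-\tau M_i}$. Let $y$ be the top row of $R_i$, or $y=\varphi_i-1$ if a restart is due. The terms with $t>y$ add up to $e^{-\tau y}$.

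Suppose that $a$ is not the color of row $y$ and is not among the first $j$ colors above $y$. For $1\le j\le12$ this has probability at least $(m-1-j)/m\ge(13-j)/14$. Then $R_{i+1}\cap[y+l,\infty)$ has at least $j-l+1$ colors for $1\le l\le j$. So the terms with $t>y$ lose a fraction at least
\[
\sum_{l=1}^j(e^\tau-1)e^{-\tau l}(1-g_{j-l+1})\ge1-e^{-\tau j}-0.111\tau
\]
of their sum. The right side is positive and increasing in $j$. Hence the expected fraction lost is at least
\[
\frac1{14}\sum_{j=1}^{12}\Bigl(\tau j-\frac{\tau^2j^2}2-0.111\tau\Bigr)=\frac{\tau(78-325\tau-1.332)}{14}\ge5.35\tau .
\]
To the terms with $t\le y$ apply~\eqref{eq:G}. The errors $\delta$ add up to at most $\delta e^{-\tau(\varphi_i-1)}\le\delta e^{\tau(L+1)}V_i$. Raising the floor only removes terms. Thus each step multiplies $\E V_i$ by at most $1-5.35\tau+\delta e^{\tau(L+1)}$, and (a) follows from Markov's inequality.
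\end{proof}

\subsection{Dual paths}

Identify site $(i,j)$ with the square $[i-1,i]\times[j-1,j]$, and draw paths through the centers of their squares. A \emph{dual path} moves on the corners of the squares. It may always take a unit step left or up, and it may take the step $(1,-1)$ across a closed square. Inspecting these three steps shows:
\begin{equation}\label{eq:cross}
\text{a dual path never crosses a path from its upper left to its lower right.}
\end{equation}
The reflection $(x,y)\mapsto(-y,-x)$ preserves the dual steps and the law of the configuration. We write $(\Delta x,\Delta y)$ for the displacement of a dual path. A \emph{loop} is a dual path that returns to its start.

\begin{lemma}\label{lem:dual}
Consider dual paths inside a rectangle of sites.
\begin{enumerate}
\item[\rm(a)] If none leads from the left side to the right side, then the rectangle has a \emph{vertical crossing}: a path from its bottom row to its top row.
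\item[\rm(b)] Remove the lower left and upper right corners from the four sides. If no dual path leads from the left or top side to the bottom or right side, then a path joins the lower left site to the upper right site.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the rectangle be $[0,n]\times[0,h]$. Take the set of corners reachable from the left side; in case (b), add those reachable from the top side without $(n,h)$. Let $l(j)<n$ be the largest abscissa of this set at height $j$. The set is closed under steps left and up, so $l$ is nondecreasing. The sites $(i,j)$ with $l(j-1)<i\le l(j)+1$ are open, as otherwise the set could be enlarged. They form a vertical crossing. In case (b), $l(0)=0$ and $l(h)=n-1$.
\end{proof}

An \emph{$L$-fall} is a dual path with $\Delta x\ge0$ and $\Delta y\le-L$. Steps left and up close it into a loop of diameter at least $L$ with the same bounding rectangle.

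\begin{lemma}\label{lem:compare}
Let a dual path $\Gamma$ lead from the line $x=0$ to the line $x=n$ and contain no $L$-fall. Suppose that its vertices with $0\le x\le n$ have heights in $[0,h]$. Then the front of depth $L$ has $M_n\le h$.
\end{lemma}

\begin{proof}
Let $y_i$ be the height at which $\Gamma$ first reaches the line $x=i$. We show by induction that every $j\in R_i$ is at most $y_i$. The site $(i,j)$ is reached by a path from a restart site $(i_0,\varphi)$, where $\varphi=\varphi_{i_0-1}$. Extend this path by a downward ray at its start, and to the line $x=i$ at its end.

If $y_i<j$, then $\Gamma$ crosses the extended path from upper left to lower right, by the time it reaches $x=i$. By~\eqref{eq:cross} it does so on the ray. It then arrives on the line $x=i_0$ at a height at most $\varphi-2$. If $\varphi=1$, this height is negative, which is excluded. Otherwise $\varphi=M_{i_0-1}-L\le y_{i'}-L$ for some $i'<i_0$, by induction. Then $\Gamma$ contains an $L$-fall starting at $(i',y_{i'})$, which is also excluded.
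\end{proof}

A region is \emph{$(W,\kappa)$-regular} if every dual path in it satisfies
\[
\Delta x-\kappa\Delta y\le W\qquad\text{and}\qquad\kappa\Delta x-\Delta y\le W .
\]
The reflection exchanges these two conditions. In a regular region with $\kappa\le1/2$, every loop has diameter at most $W/(1-\kappa)\le2W$.

\begin{lemma}\label{lem:first}
Let $W_0=6000$ and $r_0=20W_0$. The square $[-r_0,r_0]^2$ fails to be $(W_0,1/4)$-regular with probability less than $10^{-30}$.
\end{lemma}

\begin{proof}
Let $L=4500$. Consider the fronts of depth $L$ whose origin is translated to a point of the square with height divisible by $100$. There are fewer than $6\cdot10^8$ of them. Call one \emph{slow} if
\[
M_n\le\max(n+101,\;4n-14900)\qquad\text{for some }n\ge4499 .
\]
With $\tau=1/200$ we have $1-5.35\tau+\delta e^{\tau(L+1)}<0.974<e^{-0.0263}$. By Lemma~\ref{lem:front}(a), a given front is slow with probability at most
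\[
\sum_{n\ge4499}e^{0.505-0.0213n}+\sum_{n>5000}e^{-74.5-0.0063n}<2\cdot10^{-40}.
\]
So, except with probability $2.4\cdot10^{-31}$, no such front is slow, either in the configuration or in its reflection. Assume this.

Suppose the square contains a loop of diameter at least $L$. Choose one whose bounding rectangle is minimal under inclusion. After reflecting if necessary, the rectangle has width $n+1\ge L$ and height at most $n+1$. Follow the loop from a leftmost vertex until it has advanced by $n$. By minimality this piece contains no $L$-fall. Lower the bottom of the rectangle to a multiple of $100$. Lemma~\ref{lem:compare} now gives a slow front. Hence the square contains no such loop, and no $L$-fall.

Suppose next that a dual path in the square has $\Delta x=n>0$ and $n-\Delta y/4>W_0$. As there are no $L$-falls, $\Delta y>-L$, so $n>4875$. For the same reason, its vertices with abscissa between those of its ends have heights in an interval of length $\Delta y+2L<4n-15000$. Lemma~\ref{lem:compare} again gives a slow front.

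Thus $\Delta x>0$ implies the first regularity condition. By reflection, $\Delta y<0$ implies the second. If $\Delta x\le0$, the first condition is trivial when $\Delta y\ge0$, and follows from the second when $\Delta y<0$. The second condition is handled symmetrically.
\end{proof}

\subsection{Two planar scale-ups}

The bound $10^{-30}$ is not yet small enough for the Main Lemma. We nearly square it twice.

\begin{lemma}\label{lem:planar}
Let $r=20W$ and $\kappa\le0.4$, and let $\pi$ be the probability that $[-r,r]^2$ is not $(W,\kappa)$-regular. Let $n\ge6r$, and let $\pi'$ be the probability that a rectangle of width $n$ and height $6r$ has no vertical crossing. For an integer $\lambda\ge1$, the square $[-\lambda r,\lambda r]^2$ fails to be $(n+3r,\kappa+0.1)$-regular with probability at most
\[
(2\lambda+1)^4\pi^2/2+4\lambda(2\lambda+1)r\pi' .
\]
\end{lemma}

\begin{proof}
Declare a point $z\in r\Z^2$ of the large square bad if $z+[-r,r]^2$ is not $(W,\kappa)$-regular. By Lemma~\ref{lem:slab} and a union bound, we may assume the following, after reflecting if necessary. For some $j$, all bad points have height within $2r$ of $jr$. Moreover, every rectangle $[x,x+n]\times[jr-3r,jr+3r]$ with $-\lambda r\le x<\lambda r$ has a vertical crossing. Put $\kappa'=\kappa+0.1$, and call the band $|y-jr|\le2.6r$ the \emph{core}.

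\emph{1. Outside the core.} The part of the square with $|y-jr|\ge2.6r$ is $(2W,\kappa')$-regular. To see this, cut a dual path there into pieces, ending each piece when it first gets to distance $r/2=10W$ from its start. Each piece lies in a regular small square. So a complete piece cannot have $\Delta x=r/2$ or $\Delta y=-r/2$. It has either $\Delta y=r/2$ and $\Delta x\le\kappa'r/2$, or the reflection of this. In both cases it contributes at most $0$ to each of $\Delta x-\kappa'\Delta y$ and $\kappa'\Delta x-\Delta y$. The last piece contributes at most $W+0.1\cdot r/2=2W$. In particular, loops in this part have diameter at most $4W=0.2r$.

\emph{2. Along the core.} A dual path with both ends in the core has $\Delta x<n$. Otherwise one of the vertical crossings separates its ends. Take two consecutive visits to the core, the first to the left of that crossing and the second to its right. By~\eqref{eq:cross}, the dual path leaves the band $|y-jr|\le3r$ between them. The two visits lie on the same boundary line of the core, so steps to the left close this excursion into a loop of diameter at least $0.4r$. This contradicts Part 1.

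Split any dual path at its first and last visits to the core. The outer parts contribute at most $2W$ each to either expression, and the middle part at most $n+2.6r$. The total is less than $n+3r$.
\end{proof}

To bound $\pi'$, use the front of depth $h=6r$. Its floor stays at $1$ until it reaches row $h$, so the absence of a vertical crossing implies $M_n<h$. By Lemma~\ref{lem:front}(a),
\[
\pi'\le e^{\tau h-5\tau n}\qquad\text{whenever }\tau\le1/200\text{ and }\delta e^{\tau(h+1)}\le0.35\tau .
\]
Starting from Lemma~\ref{lem:first}, apply Lemma~\ref{lem:planar} twice, with these values:
\[
\begin{array}{c|c|c|c|c|c|c|c}
r&\lambda&n&\tau h&\pi'\le&\text{new }W&\text{new }\kappa&\text{new failure probability}\\\hline
1.2\cdot10^5&300&12r&17&e^{-153}&1.8\cdot10^6&0.35&<10^{-49}\\
3.6\cdot10^7&18000&27r&11&e^{-236}&1.08\cdot10^9&0.45&<10^{-80}
\end{array}
\]
We conclude that, for $W=1.08\cdot10^9$ and $r=600W=6.48\cdot10^{11}$,
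\begin{equation}\label{eq:final}
\P\bigl([-r,r]^2\text{ is not }(W,0.45)\text{-regular}\bigr)<10^{-80}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:two}}

Take $W,r$ as in~\eqref{eq:final}, with $w=3W$ and $\kappa=0.45$. Let $F(u)$ say that some path from $u$ reaches a site at distance $w$ from $u$. Let $B(u)$ say that some path to $u$ starts at distance $w$ from it. This is a frame. Exchanging the two sequences, or reversing both, preserves the model. So it suffices to check (b) and (c) with $Y=Z_2$, and (b) only for $F$.

\emph{Hypothesis} (a). By~\eqref{eq:final}, it suffices to show that $z$ is good when $z+[-r,r]^2$ is regular.

For (G1), apply Lemma~\ref{lem:dual}(b) to the rectangle of sites from $u$ to $v$, with its lower left corner as origin. Its sides $n,h$ satisfy $n-\kappa h>W$ and $h-\kappa n>W$. This excludes dual paths from left to right and from top to bottom. Consider one from the left side to the bottom, and any vertex $(x,y)$ on it. Regularity, applied to the parts before and after this vertex, gives $x-\kappa y\le W$ and $y-\kappa x\le W$. So the dual path stays in $[0,2W]^2$. It must then cross the path provided by $F(u)$, contrary to~\eqref{eq:cross}. Dual paths from the top to the right side are excluded in the same way by $B(v)$.

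For (G2), take a rectangle of $2w-1$ columns and $2w+1$ rows, centered at a site nearest to the given point. Since $2w-1-\kappa(2w+1)>W$, Lemma~\ref{lem:dual}(a) provides a vertical crossing. Any of its sites in the middle row is clean.

\emph{Hypothesis} (b). Lemma~\ref{lem:front}(b) gives $\P_Y(F(u))\ge\frac{13}{14}(0.9-\delta(w+1))>0.83$.

\emph{Hypothesis} (c). Use the front of depth $r$. If a path from $(1,1)$ reaches column $r$ and $M_r>r$, then $H(0;1,r+1)$ occurs. Since $\delta r=0.081$, Lemma~\ref{lem:front} with $\tau=1/r$ gives
\[
q(1,r+1)\ge\tfrac{13}{14}(0.9-0.081)-e^{1-5.35+0.23}>\tfrac12 .
\]
The same holds at any height. For $k=2$ all seams are clear, so conditioning on the exit gives $q(y,y'')\ge q(y,y')\,q(y',y'')$. This proves (c). \qed

\section{The base case for several walks}\label{sec:many}

We prove Lemma~\ref{lem:many}. Put $t=ck^4$, $w=2t$ and $r=400t$, so that $m\ge5\cdot10^6k^2t$. Let $F(u)$ say that for all $a\ne a'$, the letter $Z_a(u_a)$ differs from $Z_{a'}(u_{a'}),\dots,Z_{a'}(u_{a'}+w)$. Define $B(u)$ in the same way, looking backwards. Each of these events fails with $\P_Y$-probability at most $k^2(w+1)/m$. This gives hypothesis (b), and clearly $(k-1)(k-2)/m\le1/40$.

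For hypothesis (a), list the $2kr$ letters of $Q(z)$ in a fixed order. The probability that at least $t$ of them repeat an earlier one is at most
\[
\binom{2kr}t\Bigl(\frac{2kr}m\Bigr)^t\le\Bigl(\frac{e(2kr)^2}{tm}\Bigr)^t\le e^{-t}=\eps .
\]
Suppose there are fewer repetitions. Mark each position, in each sequence, whose letter occurs more than once in the list. There are fewer than $w$ marks. A site with no marked coordinate is clean if it is within $3r/4+w$ of $z$, so (G2) holds.

For (G1), start at $u$ and advance the coordinates one at a time, each to its first unmarked position. These positions are within $w$ of $u$. At every moment, each coordinate that is not moving is either unmarked or still at its initial position. So $F(u)$ keeps all sites open. Do the same backwards from $v$. Since $v-u\ge w\one$, the two sites obtained are in the right order. Join them by moving one coordinate at a time. At most one coordinate is then marked at any moment, so all sites are open.

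For hypothesis (c), let $h=(i'-i)r$ and $y=ir$. Follow the staircase through $\pt x{y+x-1}$ and $\pt x{y+x}$, for $x=1,\dots,h$. Reveal the undistinguished letters in order of position. The staircase is open if each of them avoids at most $2k$ colors that are already known. Hence
\[
q(ir,i'r)\ge(1-2k/m)^{kh}\ge(1-2k^2r/m)^{i'-i}\ge2^{i-i'} .
\]
This completes the proof. \qed

\section{Conclusions}

Winkler's conjecture asks for $m\ge4$, and the cases $4\le m\le13$ are not settled here. The number $14$ comes from a balance of two quantities. Lemma~\ref{lem:front} controls every $Y$ only up to scales of order $1/\delta$, and the failure probability has to fall below $10^{-78}$ within that range. Both constants could be improved. For $m=4$ or $5$, however, a bound that treats the worst $Y$ seems far too weak, and one would have to use the behavior of a typical $Y$ on small scales.

For $k$ walks, at least $k+1$ vertices are obviously needed. We do not know whether $O(k)$ vertices suffice.

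\end{document}
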